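# Exact cutoffs and a one-node threshold for broadcast networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Bouyer and Majumdar proved that a coverable state of an $n$-state broadcast protocol can be covered with $2n$ nodes in $2n^2$ steps, in both the reconfigurable and the lossy semantics. We determine the exact worst-case values: $n$ nodes and $\lfloor (n+1)^2/4\rfloor-1$ steps. We then show that $n$ is a sharp threshold: a target can be coverable with $n-1$ nodes, but only in $2^{n/3-O(1)}$ or more steps. More generally, for every $k<n$, the worst-case length of a shortest reconfigurable covering execution with $k$ nodes is $(2n/k)^{\Theta(k)}$. This answers, in the worst case, their question on the tradeoff between nodes and length. Finally, coverability with a given number of nodes, previously stated to be NP-complete, is PSPACE-complete.

## 1. Introduction

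### 1.1 The model

We use the model of [4, 7]. A *protocol* $P=(Q,I,\Sigma,\Delta)$ has a finite set $Q$ of states, a set $I\subseteq Q$ of initial states and a finite alphabet $\Sigma$. Its transitions are broadcasts $p\xrightarrow{!a}p'$ and receptions $q\xrightarrow{?a}q'$. Every state has at least one reception for every message.

An *execution* involves a fixed finite set of nodes, each starting in some initial state. In a *step*, one node, the sender, takes a transition labelled $!a$. Each node in a set $R$ of other nodes takes a transition labelled $?a$, and the remaining nodes do not move.

- In the **reconfigurable** semantics ($\mathrm r$), the set $R$ is arbitrary at each step.
- In the **lossy** semantics ($\mathrm l$), an undirected graph on the nodes is chosen at the start and never changes. At each step, either $R$ is the sender's neighbourhood (the broadcast is *successful*) or $R=\emptyset$ (it is *lost*).

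Every lossy execution is a reconfigurable one. An execution *covers* a target set $F\subseteq Q$ if it ends with a node in $F$. Its *length* is its number of steps. The *cutoff* is the least number of nodes of a covering execution, and the *covering length* is the least length of one.

For $x\in\{\mathrm r,\mathrm l\}$, let $\ell_x(P,F,k)$ be the least length of a covering execution with at most $k$ nodes, or $\infty$ if there is none. Since isolated idle nodes can be added, "at most $k$" and "exactly $k$" are equivalent. Define

$$L_x(n,k)=\max\{\ell_x(P,F,k): |Q|=n,\ \ell_x(P,F,k)<\infty\}.$$

Logarithms are to base 2.

### 1.2 Previous results

Delzanno, Sangnier, Traverso and Zavattaro [6] showed that reconfigurable coverability is decidable in polynomial time. The best bounds on witnesses that I know of are due to Bertrand, Bouyer and Majumdar [4, §3]. They hold in both semantics.

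| Worst case over $n$-state protocols | Lower bound in [4] | Upper bound in [4] | This paper |
|---|---|---|---|
| Cutoff | about $n/2$ | $2n-\lvert I\rvert$ | exactly $n$ |
| Covering length | about $n^2/8$ | $2n^2$ | exactly $\lfloor (n+1)^2/4\rfloor-1$ |

The conclusion of [4] gives an example in which fewer nodes raise the length from linear to quadratic, and it leaves the precise tradeoff open.

Some related results concern other settings. Tight cutoffs of the form "number of states plus a constant" are known for disjunctively guarded protocols [2, 8]. There, a process enables a transition merely by staying in a state. Exponential counters in reconfigurable networks with prescribed initial populations appear in [3, Example 1], following [5]. With a prescribed initial configuration, coverability is PSPACE-hard already for immediate observation nets [9], which reconfigurable networks simulate [3].

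### 1.3 New results

**Theorem 1 (exact bounds).** *Let $m=|Q\setminus I|$. If $F$ is coverable in either semantics, then there is a lossy covering execution with at most $m+1$ nodes and at most $\lfloor (m+2)^2/4\rfloor-1$ steps. For every $m\ge0$ and every value of $|I|\ge1$, each of the two bounds is attained by some protocol, in both semantics. In particular,*

$$L_{\mathrm r}(n,k)=L_{\mathrm l}(n,k)=\lfloor (n+1)^2/4\rfloor-1\qquad\text{for all }k\ge n.$$

Our main construction shows that the quadratic bound fails as soon as one node is removed.

**Theorem 2 (one-node threshold).** *For every $n\ge8$ there is an $n$-state protocol with one initial state and one target state such that, in both semantics:*

1. *$n$ nodes can cover the target in $n-1$ steps;*
2. *$n-1$ nodes can cover the target, but need more than $2^{\lfloor (n-8)/3\rfloor}$ steps.*

**Theorem 3 (the tradeoff).** *Let $n\ge3$ and $1\le k<n$. In both semantics,*

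$$L_x(n,k)\ \ge\ \max\bigl\{2^{k/3-3},\ (\lfloor n/k\rfloor-1)^k\bigr\}.$$

*Moreover:*

1. *$L_{\mathrm r}(n,k)<\binom{n+k-1}{k}$, and $\log L_{\mathrm r}(n,k)=\Theta(k\log(2n/k))$ with absolute constants.*
2. *$L_{\mathrm l}(n,k)<n^k$, and for each $\varepsilon>0$ we have $\log L_{\mathrm l}(n,k)=\Theta_\varepsilon(k\log n)$ for $k\le(1-\varepsilon)n$.*

For fixed $k$, both functions are therefore $\Theta(n^k)$. For $k=\lfloor n/2\rfloor$ the two semantics separate: $L_{\mathrm r}=2^{\Theta(n)}$, whereas $L_{\mathrm l}=2^{\Theta(n\log n)}$.

The problem MinCover asks, given $(P,F,k)$, whether $F$ can be covered with $k$ nodes.

**Theorem 4.** *MinCover is PSPACE-complete in both semantics.*

In [4, §5], MinCover is stated to be NP-complete. The membership argument there applies the quadratic length bound to executions with the given number of nodes, which Theorem 2 shows is not valid. By Theorem 4, the statement itself is false unless NP = PSPACE. The NP-hardness proof in [4] is unaffected.

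### 1.4 A convention

A protocol is *permissive* if it contains the loop $q\xrightarrow{?a}q$ for all $q$ and $a$. For such a protocol, every reconfigurable execution can be carried out on the complete graph without losses: the nodes outside $R$ take the loops. Hence $\ell_{\mathrm r}=\ell_{\mathrm l}$.

Except in §4.3, all protocols we construct are permissive. We do not list the loops, and we analyse only the reconfigurable semantics.

## 2. Exact bounds: proof of Theorem 1

### 2.1 Upper bound

As in the saturation arguments of [4, 6], we order the states by discovery. The saving comes from serving all nodes that need a given reception with a single broadcast.

The case $I\cap F\ne\emptyset$ is trivial. Otherwise, take a reconfigurable covering execution. List the non-initial states it visits in order of first visit, breaking ties arbitrarily, and cut the list after its first member of $F$. This gives $q_1,\dots,q_s$ with $s\le m$ and $q_s\in F$. Put $S_i=I\cup\{q_1,\dots,q_i\}$.

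The step that first visits $q_i$ lets us assign to $i$ one of two types, together with the following data.

- **Type B:** a transition $u_i\xrightarrow{!a_i}q_i$ with $u_i\in S_{i-1}$.
- **Type R:** transitions $u_i\xrightarrow{?a_i}q_i$ and $p_i\xrightarrow{!a_i}p_i'$ with $u_i,p_i\in S_{i-1}$.

Let $b$ and $r$ be the numbers of indices of types B and R. Call $u_i$ the *parent* of $q_i$. The parent relation gives each $q\in S_s$ a path from an initial state to $q$, along which the indices increase.

**Nodes and edges.** Create a node $v_j$ with *destination* $p_j$ for each index $j$ of type R. Create one more node $v_{s+1}$ with destination $q_s$. Let $\pi_j$ be the path to the destination of $v_j$, and let

$$J_j=\{i: q_i\text{ lies on }\pi_j\}\subseteq\{1,\dots,j-1\}.$$

Node $v_j$ starts in the first state of $\pi_j$. Two nodes $v_i,v_j$ with $i<j$ are adjacent if and only if $i\in J_j$.

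**The execution.** We run rounds $i=1,\dots,s$ and maintain the following invariant, which holds for $i=0$:

> After round $i$, each node $v_j$ with $j>i$ is in the last state of $\pi_j$ that belongs to $S_i$.

Before round $i$, every $v_j$ with $i\in J_j$ is therefore in $u_i$.

If $i$ has type B, each of these nodes takes $u_i\xrightarrow{!a_i}q_i$, and all these broadcasts are lost.

If $i$ has type R, then $v_i$ is in $p_i$, and it broadcasts $a_i$ successfully. Its neighbours of larger index are exactly the nodes $v_j$ with $i\in J_j$, and they move to $q_i$. Its neighbours of smaller index take arbitrary receptions, as the invariant no longer concerns them.

In both cases the invariant is preserved. After round $s$, node $v_{s+1}$ is in $q_s\in F$. The execution has $r+1\le m+1$ nodes. Since $r+b\le m$, its length is at most

$$r+b(r+1)=(r+1)(b+1)-1\le\lfloor (m+2)^2/4\rfloor-1.$$

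### 2.2 Lower bound

Fix $b,r\ge0$ with $b+r=m$. Take states $0,\dots,m$, with $0$ initial and $m$ the target, and the transitions

$$j-1\xrightarrow{!c}j\quad(1\le j\le b),$$

$$j-1\xrightarrow{!a_j}j-1,\qquad j-1\xrightarrow{?a_j}j\quad(b<j\le m).$$

The second line is the familiar counting ladder of immediate observation protocols [1]. The target is coverable: move $r+1$ nodes to $b$, then broadcast $a_{b+1},\dots,a_m$, leaving one node behind each time.

Any covering execution visits all of $b,\dots,m$. Once occupied, each of these states stays occupied, because a node can leave it only by receiving from a sender that stays there. So at least $r+1$ nodes end in states $\ge b$, and each has broadcast $c$ exactly $b$ times. Each of the $r$ messages $a_j$ is also broadcast. The length is thus at least $b(r+1)+r$.

Taking $b=0$ attains the bound on nodes, and taking $b=\lfloor m/2\rfloor$ attains the bound on length. For $|I|>1$, add isolated initial states. The formula for $L_x(n,k)$ follows because $m\le n-1$. ∎

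## 3. One node fewer: proof of Theorem 2

### 3.1 The protocol

Fix $h\ge1$ and put

$$z=3h+2,\qquad w=3h+3,\qquad k=3h+4.$$

The protocol $P_h$ has states $0,\dots,k$, with $0$ initial and $k$ the target. Call $j\in\{1,\dots,k\}$ *free* if $j\equiv1\pmod 3$ or $j=w$. For $1\le i\le h$, let $X_i=\{3l: i<l\le h\}$. The transitions are as follows.

| Message | Move of the sender | Receptions |
|---|---|---|
| $a_j$, $j$ free | $j-1\to j-1$ | $j-1\to j$ |
| $a_j$, $j$ not free | $j-1\to1$ | $j-1\to j$ |
| $b_i$, $1\le i\le h$ | $z\to3i-1$ | $j-1\to j$ for all $j\in\{3i,\dots,z\}\setminus X_i$ |
| $g$ | $w\to0$ | $1\to0$ and $0\to2$ |

With $k+1$ nodes, the messages $a_1,\dots,a_k$ cover the target, leaving one node behind at each step. We now study executions with exactly $k$ nodes.

The idea is that $g$ can save a node, but only if it is sent while state 1 is empty. Only $g$ can empty state 1, and every non-free $a_j$ refills it. So between two broadcasts of $g$, state $w$ must be reoccupied using only the $b_i$ and the free $a_j$. We will show that this forces the $b_i$ to count in binary.

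For a configuration of $k$ nodes and $0\le j\le k$, define

$$d_j=(\text{number of nodes in states }<j)-j.$$

Then $d_0=0$. A state $j<k$ holds $1+d_{j+1}-d_j$ nodes, and the target is occupied if and only if $d_k<0$. Initially all $d_j$ are nonnegative.

Call a step *maximal* if every node other than the sender that can take a reception in the table does so. Primes denote values after a step.

**Lemma 5.**

**(a)** *A step $a_j$ gives $d_j'\ge d_{j-1}$, with equality if it is maximal. For $l\ne j$ it gives $d_l'\ge d_l$, with equality if $j$ is free or $l>j$.*

**(b)** *A step $b_i$ gives $d_j'=d_j$ if $j<3i$ or $j>z$, and $d_j'=d_j+1$ if $j\in X_i$. For all other $j$ it gives $d_j'\ge d_{j-1}$, with equality if it is maximal.*

**(c)** *A step $g$ gives $d_j'=d_j+1$ for $3\le j\le w$, as well as $d_k'=d_k$ and $d_1'\ge0$. If state 1 is occupied before the step, then $d_2'\ge0$.*

*Proof.* Consider a step $a_j$, or a step $b_i$ that has the reception $j-1\to j$. Afterwards, the nodes below $j$ are:

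- the $d_{j-1}+j-1$ nodes that were below $j-1$;
- the sender;
- any other nodes that stayed in $j-1$.

This gives $d_j'\ge d_{j-1}$, with equality for a maximal step. For every other index in (a) and (b), no receiver crosses the corresponding boundary. The value increases by one if the sender crosses it downwards, and is otherwise unchanged. The same applies to $j\ge3$ in (c).

Finally, after a step $g$ the sender is in state 0, and any node previously in state 1 is still below 2. ∎

### 3.2 The target is coverable with $k$ nodes

All steps in this subsection are maximal.

**Filling the states.** Suppose that all $d_l\ge0$. We claim that for each $j<k$ one can reach $d_0=\dots=d_j=0$ without changing $d_l$ for $l>j$. This is trivial for $j=0$. For $j>0$, first apply the claim for $j-1$. State $j-1$ then holds $1+d_j\ge1$ nodes. Send $a_j$, which makes $d_j=0$ and keeps all values nonnegative. Then apply the claim for $j-1$ again.

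Using $j=w$, we reach the configuration with one node in each of $0,\dots,w$. Now send $g$. Then state 0 holds two nodes, state 1 is empty, $d_2=0$, and $d_j=1$ for $3\le j\le w$.

**Reoccupying $w$.** For $1\le i\le h$, call the triple $(d_{3i},d_{3i+1},d_{3i+2})$ *level $i$*. A level is *clean* if it equals $(1,1,1)$ and *dirty* if it equals $(2,1,1)$. While $d_w=1$, Lemma 5 gives two operations.

- If $d_z=1$, we can send $b_i$. It changes level $i$ from $(x,y,\ast)$ to $(d_{3i-1},x,y)$, makes every higher clean level dirty, and leaves the lower levels unchanged.
- If $d_{3i+1}\ge d_{3i}$, we can send $a_{3i+1}$. It replaces the middle entry of level $i$ by the first entry and changes nothing else.

Define message sequences $R_i$ for $i\ge2$. Let $R_i$ be empty for $i>h$, and otherwise let

$$R_i=R_{i+1}\ b_i\ a_{3i+1}\ R_{i+1}.$$

We claim that if $d_{3i-1}=1$ and levels $i,\dots,h$ are dirty, then $R_i$ can be executed, makes these levels clean, and changes nothing else. This follows by downward induction on $i$. The first $R_{i+1}$ cleans the higher levels. Then $b_i$ makes them dirty again and turns level $i$ into $(1,2,1)$. Next, $a_{3i+1}$ cleans level $i$, and the second $R_{i+1}$ cleans the higher levels.

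Now, for $i=1,\dots,h$ in turn, execute the block

$$b_i\ a_{3i+1}\ R_{i+1}\ b_i\ R_{i+2}.$$

The invariant before block $i$ is that $d_{3i-1}=0$, level $i$ equals $(x,1,1)$ with $x\in\{1,2\}$, and all higher levels are clean. It holds for $i=1$.

The first two steps of the block turn level $i$ into $(0,x,1)$ and then $(0,0,1)$, leaving the higher levels dirty. The sequence $R_{i+1}$ cleans them. The second $b_i$ turns level $i$ into $(0,0,0)$ and makes the higher levels dirty. Then $R_{i+2}$ restores the invariant for $i+1$. Throughout, $d_z=1$ whenever a message $b_l$ is sent.

After block $h$ we have $d_z=0$, so state $z$ holds two nodes. Send $a_w$ to move one of them to $w$.

**Finishing.** State 0 still holds two nodes and state 1 is still empty. Sending $g$ therefore gives $d_2=-1$, while $d_j\ge0$ for $j\ge3$. Now send $a_3,\dots,a_k$. Before $a_j$ we have $d_{j-1}=-1$ and $d_j\ge0$, so the step is possible, and it makes $d_j=-1$. At the end $d_k=-1$, and the target is covered.

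### 3.3 Every covering execution with $k$ nodes is long

Fix such an execution. Its steps need not be maximal.

**Step 1: a window with restricted messages.** Let $\tau$ be the first step after which some $d_j$ is negative. By Lemma 5, $\tau$ is a step $g$ taken while state 1 is empty.

State 1 was occupied at some earlier time, because only $a_1$ can be sent while all nodes are in state 0. Only $g$ can empty state 1, since the only other way to leave it is to receive $a_2$, whose sender stays in 1. So there is a step $g$ before $\tau$. Let $\sigma$ be the last one.

Call the part of the execution strictly between $\sigma$ and $\tau$ the *window*. State 1 is empty throughout the window, so the window contains only messages $b_i$ and free messages $a_j$. By Lemma 5, every step of the window satisfies

$$d_j'\ge\min(d_{j-1},d_j)\qquad(1\le j\le k).\tag{1}$$

Also, if $j$ is not free, then within the window only steps $b_i$ can change $d_j$.

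For $j\le w$, write $T_j$ for the property "$d_l\ge1$ for all $j\le l\le w$". By (1), if $j<w$ and $T_j$ holds before a step of the window, then $T_{j+1}$ holds after it. If the step does not decrease $d_j$, then $T_j$ itself still holds.

At the start of the window, $T_3$ holds by Lemma 5(c). At its end, state $w$ is occupied, so $d_w\le0$.

**Step 2: the window contains $b_1$ at least twice.** Within the window, only $b_1$ changes $d_3$ or $d_5$. So $T_3$ holds until the first $b_1$, and $T_5$ holds until the second. Since $d_w\le0$ at the end, both steps exist. Moreover, $T_6$ holds from the start of the window until just after the second $b_1$.

**Step 3: forbidden configurations.** Define the following properties:

$$\begin{aligned}
A_i&:\quad d_{3i}\ge2,\quad d_{3i+1}\ge2,\quad T_{3i} &&(1\le i\le h),\\
B_i&:\quad d_{3i+2}\ge2,\quad d_{3i+3}\ge2,\quad T_{3i+2} &&(1\le i<h),\\
B_h&:\quad d_z\ge2.
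\end{aligned}$$

Property $B_h$ says that all $k=z+2$ nodes are below $z$. Thus each of these properties implies $d_w\ge1$. We check that if one of them holds before a step of the window, then one of them holds after it.

- **Suppose $A_i$ holds.** A step other than $b_i$ does not decrease $d_{3i}$, so it preserves $A_i$ by (1). A step $b_i$ gives $d_{3i+2}'\ge d_{3i+1}\ge2$ and $T_{3i+1}$. If $i<h$, it also gives $d_{3i+3}'=d_{3i+3}+1\ge2$. So it leads to $B_i$.
- **Suppose $B_i$ holds, with $i<h$.** A step $b_l$ with $l\le i$ gives $d_{3i+3}'=d_{3i+3}+1$, $d_{3i+4}'\ge d_{3i+3}\ge2$ and $T_{3i+3}$. So it leads to $A_{i+1}$. Every other step leaves $d_{3i+2}$ unchanged, and hence preserves $B_i$ by (1).
- **Suppose $B_h$ holds.** State $z$ is empty, so no $b_l$ can be sent. Since $z$ is not free, $d_z$ does not change.

The window ends with $d_w\le0$. Hence none of these properties holds anywhere in it.

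**Step 4: counting.** Consider the segment of the window from the first $b_1$ to the second, inclusive. Property $T_6$ holds throughout this segment.

Let $2\le i\le h$. We claim that between any two steps of the segment with messages in $\{b_1,\dots,b_{i-1}\}$ there is a step $b_i$. Suppose not. The first of the two steps raises $d_{3i}$ to at least 2. Only $b_i$ can decrease $d_{3i}$, so $d_{3i}\ge2$ still holds before the second. After the second, both $d_{3i}\ge2$ and $d_{3i+1}\ge2$, by Lemma 5(b). Together with $T_6$ this gives $A_i$, contradicting Step 3.

Let $N_i$ be the number of steps of the segment with messages in $\{b_1,\dots,b_i\}$. Then $N_1=2$ and $N_i\ge2N_{i-1}-1$. Therefore

$$N_h\ge2^{h-1}+1.$$

This proves Theorem 2 for $n=3h+5$.

### 3.4 The other values of $n$

To put a *trap* in front of an initial state $q$, add a state $q^-$, a fresh message $a$, and the transitions

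$$q^-\xrightarrow{!a}q^-,\qquad q^-\xrightarrow{?a}q.$$

Make $q^-$ initial in place of $q$.

Let $P$ be permissive with a single initial state, and let $P'$ be obtained by adding a trap. Then, for all $k\ge1$,

$$\ell_{\mathrm r}(P',F,k+1)=\ell_{\mathrm r}(P,F,k)+1.$$

For "$\le$", begin by moving $k$ nodes to $q$ with one broadcast. For "$\ge$", note that some node stays in $q^-$ forever. Delete this node and all steps $a$, of which there is at least one, and start the other nodes in $q$.

For $n\ge8$, take $h=\lfloor(n-5)/3\rfloor$ and add $n-(3h+5)$ traps to $P_h$. Since $h-1=\lfloor(n-8)/3\rfloor$, Theorem 2 follows. ∎

## 4. The tradeoff: proof of Theorem 3

We freely add unreachable states to bring a protocol up to exactly $n$ states.

### 4.1 The explicit bounds

**Upper bounds.** A shortest reconfigurable covering execution with $k$ nodes never repeats a multiset of states. Otherwise we could cut out the part between the repetitions and rename the nodes. Hence $L_{\mathrm r}(n,k)<\binom{n+k-1}{k}$. A shortest lossy covering execution never repeats a labelling of its graph, so $L_{\mathrm l}(n,k)<n^k$.

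**Lower bounds.** A path of $n-1$ broadcasts gives $L_x(n,k)\ge n-1\ge2$. This exceeds $2^{k/3-3}$ when $k<7$. For $k\ge7$, Theorem 2 with $k+1\le n$ states gives

$$L_x(n,k)>2^{\lfloor(k-7)/3\rfloor}\ge2^{k/3-3}.$$

For the other lower bound we use a counter of the kind found in [3, 5]. Let $s=\lfloor n/k\rfloor$, and assume $s\ge2$, as otherwise the bound is trivial. For $1\le i\le k$, component $i$ has states $(i,0),\dots,(i,s-1)$, and $(i,0)$ is initial. For $j<s-1$ there is a transition $(i,j)\to(i,j+1)$, labelled $!t_0$ if $i=1$ and $?t_{i-1}$ if $i>1$. There is also a transition $(i,s-1)\xrightarrow{!t_i}(i,0)$. The target is $(k,s-1)$.

With one node per component, induction on $i$ shows that $t_i$ can be sent arbitrarily often, and the target is coverable. Conversely, covering the target requires a node in every component. With $k$ nodes there is therefore exactly one in each.

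Reaching the target then requires $s-1$ broadcasts of $t_{k-1}$. For $1\le i<k$, each broadcast of $t_i$ requires $s-1$ new broadcasts of $t_{i-1}$. So $t_0$ is broadcast at least $(s-1)^k$ times.

### 4.2 The reconfigurable growth rate

Since $2n/k>2$,

$$\binom{n+k-1}{k}\le(2en/k)^k\le(2n/k)^{3k}.$$

If $k\le n/4$, then $\lfloor n/k\rfloor-1\ge n/(2k)\ge(2n/k)^{1/3}$. If $k>n/4$, then $\log(2n/k)<3$, while $\log L_{\mathrm r}(n,k)\ge\max(1,k/3-3)\ge k/12$. In all cases,

$$\tfrac1{36}\,k\log(2n/k)\ \le\ \log L_{\mathrm r}(n,k)\ \le\ 3k\log(2n/k).$$

### 4.3 The lossy growth rate

In the lossy semantics a protocol can force the graph to be a path. Many nodes can then share the same counter states.

Fix $h,s\ge2$. The following protocol is not permissive: a reception loop is present only when no reception is listed for that state and message. Its $2h+3s+3$ states are

$$\alpha_1,\dots,\alpha_h,\quad\beta_0,\dots,\beta_h,\quad\bot,\quad f,\quad(c,j)\ \text{ for }c\in\mathbb Z_3,\ 0\le j<s.$$

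The initial states are $\beta_0,\alpha_1,\dots,\alpha_h$, and the target is $f$. The messages are $e_0,\dots,e_{h-1}$ and $t_c$ for $c\in\mathbb Z_3$. Subscripts of $t$ are read modulo 3. The transitions are:

- $\beta_0\xrightarrow{!e_0}\beta_0$ and $\beta_0\xrightarrow{!t_0}\beta_0$;
- $\alpha_i\xrightarrow{?e_{i-1}}\beta_i$ for $1\le i\le h$, and $\alpha_j\xrightarrow{?e_i}\bot$ for $j\ge i+2$;
- $\beta_i\xrightarrow{!e_i}(i\bmod3,0)$ for $1\le i<h$, and $\beta_h\xrightarrow{?t_{h-1}}f$;
- $(c,j)\xrightarrow{?t_{c-1}}(c,j+1)$ for $j<s-1$, and $(c,s-1)\xrightarrow{!t_c}(c,0)$.

Take a path $x_0,\dots,x_h$, with $x_0$ starting in $\beta_0$ and $x_i$ in $\alpha_i$ for $i\ge1$. Send $e_0,\dots,e_{h-1}$ successfully, in that order. By induction on $i$, each $x_i$ with $i<h$ can then send $t_i$ arbitrarily often. So $h+1$ nodes can cover $f$.

Now consider any lossy covering execution with $h+1$ nodes. Reaching $\beta_i$ requires a broadcast from $\beta_{i-1}$. So exactly one node starts in each initial state, and we name these nodes $x_0,\dots,x_h$ as above. For $i\ge1$, node $x_i$ enters $\beta_i$ at some step $\tau_i$, and $\tau_1<\dots<\tau_h$.

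At step $\tau_{i+1}$, node $x_i$ broadcasts $e_i$ successfully. Every $x_j$ with $j\ge i+2$ is then still in $\alpha_j$ and does not move to $\bot$, so it is not adjacent to $x_i$. The graph is therefore a subgraph of the path.

It follows that $x_{h-1}$ must send $t_{h-1}$. For $1\le i<h$, the counter of $x_i$ advances only on broadcasts of $t_{i-1}$ by $x_{i-1}$, because $x_{i+1}$ never sends that message. The execution thus has at least $(s-1)^{h-1}$ steps.

For $k\ge h+1$, put a chain of $k-h-1$ traps in front of $\beta_0$, under the reception convention of this subsection. In a covering execution, each trap is visited and retains a node, which sends only trap messages. The argument above applies to the other $h+1$ nodes. Conversely, $k$ nodes suffice: make the trapped nodes and $x_0$ a clique, and send the trap messages first.

The resulting protocol has $k+h+3s+2$ states. If $k\ge3$ and $D=n-k\ge12$, choose

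$$s=\lfloor D/6\rfloor,\qquad h=\min(k-1,\lfloor D/2\rfloor-2).$$

Then there are at most $n$ states, so $L_{\mathrm l}(n,k)\ge(s-1)^{h-1}$. For $D\ge\varepsilon n$ and $n$ large in terms of $\varepsilon$, this is $n^{\Omega_\varepsilon(k)}$. The cases $k\le2$ and bounded $n$ follow from §4.1. ∎

## 5. MinCover: proof of Theorem 4

**Membership.** By Theorem 1 we may replace $k$ by $\min(k,|Q|)$. A configuration, including the graph in the lossy case, then has polynomial size. Guessing an execution step by step puts the problem in NPSPACE, which equals PSPACE by Savitch's theorem.

**Hardness.** Kozen [10] proved that it is PSPACE-complete to decide whether given deterministic finite automata $M_1,\dots,M_h$ over an alphabet $\Gamma$ accept a common word. Assume that their state sets are disjoint, and let $\delta_i$ be the transition function of $M_i$.

We build a permissive protocol with messages $(x,i)$ for $x\in\Gamma\cup\{\#\}$ and $1\le i\le h+1$. Component 0 has an initial state $c$, a state $c'$ and the target $f$. Its transitions are

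$$c\xrightarrow{!(x,1)}c'\quad(x\in\Gamma\cup\{\#\}),$$

$$c'\xrightarrow{?(x,h+1)}c\quad(x\in\Gamma),\qquad c'\xrightarrow{?(\#,h+1)}f.$$

For $1\le i\le h$, component $i$ has the states of $M_i$ and auxiliary states $[q,x]$. Its initial state is that of $M_i$. For each state $q$ of $M_i$ it has the transitions

$$q\xrightarrow{?(x,i)}[q,x]\xrightarrow{!(x,i+1)}\delta_i(q,x)\quad(x\in\Gamma),$$

and, if $q$ is accepting,

$$q\xrightarrow{?(\#,i)}[q,\#]\xrightarrow{!(\#,i+1)}q.$$

Set $k=h+1$. Covering $f$ requires all the messages $(\#,1),\dots,(\#,h+1)$. So a covering execution with $k$ nodes has exactly one node in each component.

Initially only the node of component 0 can broadcast. Each broadcast disables its sender and can enable only the node of the next component in cyclic order. If that node does not take a listed reception, no further step is possible.

A covering execution therefore consists of complete rounds, in each of which all the automata read the same letter, followed by a round $\#$ that checks that they all accept. Conversely, any commonly accepted word gives such an execution. The reduction takes polynomial time, and it applies to both semantics because the protocol is permissive. ∎

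## 6. Remaining questions

Two quantitative questions remain. First, $L_{\mathrm r}(n,n-1)$ lies between $2^{n/3-O(1)}$ and $4^n$, and we do not determine the base of the exponential. Second, for $0<n-k=o(n)$, our bounds place $\log L_{\mathrm l}(n,k)$ only between $\Omega(n)$ and $O(n\log n)$.
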